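\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}
\usetikzlibrary{arrows}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\newspan}{span}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

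\title[The Cuntz splice preserves H\"older graph algebras]{The Cuntz splice preserves H\"older graph algebras of every exponent below one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For a finite graph $E$, let $H^\alpha(E)$ consist of the elements of $C^*(E)$ that lie within $O(n^{-\alpha})$ of Leavitt path algebra elements of length $n$.
We show that for $\alpha<1$, finite graphs with stably isomorphic $C^*$-algebras have stably $*$-isomorphic algebras $H^\alpha$, and that this fails for every $\alpha>1$.
The positive result rests on one explicit construction, which reverses the orientation of a loop and implements both the Cuntz splice and the Pulelehua move.
In particular, we obtain formulas for an isomorphism $\OO_{2-}\to\OO_2$, with no appeal to classification theory.
The negative result comes from a positive commutator estimate.
\end{abstract}

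\maketitle

\section{Introduction}

How close to algebraic can an isomorphism of graph $C^*$-algebras be made?
The classical test case is the Cuntz splice.
Let $E_2$ be the graph with one vertex and two loops $a,b$, and let $E_{2-}$ be the graph formed by the solid edges below.

\begin{center}
\begin{tikzpicture}[shorten >=1pt]
\tikzset{vertex/.style = {shape=circle,draw,minimum size=2em}}
\tikzset{edge/.style = {->,> = latex'}}
\node at (0,0) {$E_{2-}$};
\node[vertex] (u) at (2,0) {$u$};
\node[vertex] (v1) at (4,0) {$v_1$};
\node[vertex] (v2) at (6,0) {$v_2$};
\draw[edge] (u) to[out=120, in=60, looseness=8] node[above] {$f_1$} (u);
\draw[edge] (u) to[out=150, in=210, looseness=8] node[left] {$f_2$} (u);
\draw[edge] (u) to[bend left] node[above] {$d_1$} (v1);
\draw[edge] (v1) to[out=120, in=60, looseness=8] node[above] {$e_1$} (v1);
\draw[edge] (v1) to[bend left] node[above] {$e_2$} (v2);
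\draw[edge] (v1) to[bend left] node[below] {$d_2$} (u);
\draw[edge] (v2) to[out=30, in=-30, looseness=8] node[right] {$e_4$} (v2);
\draw[edge] (v2) to[bend left] node[below] {$e_3$} (v1);
\draw[edge,dashed] (v2) to[bend left=70] node[below] {$g$} (u);
\end{tikzpicture}
\end{center}

\noindent
R\o rdam proved that $\OO_2=C^*(E_2)$ and $\OO_{2-}=C^*(E_{2-})$ are isomorphic \cite{Rordam}, while Johansen and S\o rensen proved that the two Leavitt path algebras over $\Z$ are not $*$-isomorphic \cite{JS}.
In this paper we study a scale of algebras between the Leavitt path algebra and the $C^*$-algebra, and we locate the point on the scale at which the $C^*$-algebraic classification of finite graphs breaks down.

We first recall the background.
Franks classified irreducible shifts of finite type up to flow equivalence by the Bowen--Franks group and the sign of $\det(I-A)$ \cite{Franks}.
The Cuntz splice changes the sign and keeps the group \cite{Cuntz}.
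R\o rdam's theorem shows that the $C^*$-algebra forgets the sign.
Whether the Leavitt path algebra forgets it is the algebraic Kirchberg--Phillips question \cite{ALPS}.
The sign is remembered by isomorphisms that preserve the diagonal \cite{MM,ABHS}.

Eilers, Restorff, Ruiz and S\o rensen extended the $C^*$-algebraic classification to all graphs with finitely many vertices \cite{ERRS17,ERRS21}.
They showed that stable isomorphism is generated by four moves from symbolic dynamics, the Cuntz splice, and a new move that they call the Pulelehua move.
The first four moves are implemented by finite formulas.
The isomorphisms for the last two are obtained from classification theorems and, as noted in \cite{ER}, are not concrete.

For $\alpha>0$, let $H^\alpha(E)$ be the set of elements of $C^*(E)$ whose distance to the span of the monomials $\mu\nu^*$ with $|\mu|,|\nu|\le n$ is $O(n^{-\alpha})$.
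This is a $*$-algebra containing $L_\C(E)$.
When $E$ is a single loop, it is the usual H\"older--Zygmund algebra of the circle, by the theorems of Jackson and Bernstein.

Our main results are Theorem \ref{thm: reversal}, Theorem \ref{thm: threshold}, and Theorem \ref{thm: simple}.
Theorem \ref{thm: reversal} constructs an isomorphism that reverses the orientation of one loop, with an error of order $1/n$ at length $n$.
Theorem \ref{thm: threshold} says that for $0<\alpha<1$ and all finite graphs,
\[
 C^*(E)\otimes\KK\cong C^*(F)\otimes\KK
 \iff
 H^\alpha(E)\otimes M_\infty\cong H^\alpha(F)\otimes M_\infty,
\]
and that this equivalence is false for every $\alpha>1$.
Theorem \ref{thm: simple} answers the Kirchberg--Phillips question positively for H\"older algebras: for $\alpha<1$ and strongly connected non-trivial graphs, $H^\alpha(E)$ is classified by $K_0$ and the class of the unit.
For $E_{2-}$, the construction amounts to replacing the edge $e_3$ by the dashed edge $g$, and it gives an explicit isomorphism $\OO_{2-}\to\OO_2$ (Corollary \ref{cor: explicit}).

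We do not decide whether the Leavitt path algebras themselves are isomorphic, and our counterexample for $\alpha>1$ is not simple; see Remark \ref{rmk: open}.

Several tools are borrowed.
Lemma \ref{lem: zigzag} is a quantitative form of a special case of the Brown--Douglas--Fillmore theorem \cite{BDF}.
We prove it by Berg's technique of gradual exchange \cite{Berg}, with folding operators like those of Coifman and Meyer \cite{CM}.
Lemma \ref{lem: bernstein} is an operator Bernstein inequality of the kind used in \cite{AP}.
That an isomorphism may be forced to reverse a cyclic component is the phenomenon behind the Pulelehua move \cite{ERRS18,ERRS21}, and the graphs in Section \ref{sec: rigid} are adapted from there.
The commutator argument in that section follows Mourre's method \cite{Mourre}.

\section{Preliminaries}

All graphs are finite, and sinks and sources are allowed.
We use the conventions of \cite{JS}, so that $e^*e=r(e)$ and $v=\sum_{s(e)=v}ee^*$ for every vertex $v$ that is not a sink.
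We regard $L(E)=L_\C(E)$ as a dense $*$-subalgebra of $C^*(E)$.
We write $A_E$ for the adjacency matrix, $M_\infty=\bigcup_k M_k(\C)$, and $\N=\{1,2,\ldots\}$.
A strongly connected graph is \emph{non-trivial} if it has an edge and is not a single cycle.
A \emph{return path} at $v$ is a cycle based at $v$ that does not visit $v$ in between.

\begin{definition}
The \emph{graph monoid} $M(E)$ is the commutative monoid generated by $E^0$, subject to $v=\sum_{s(e)=v}r(e)$ for every vertex $v$ that is not a sink.
We write $q\le q'$ if $q'=q+q''$ for some $q''\in M(E)$.
\end{definition}

\begin{definition}[{\cite{ERRS17,ERRS21}}]
Let $E$ be a graph.
\begin{enumerate}
\item[(C)] Suppose $u$ supports two distinct return paths.
The \emph{Cuntz splice} $E_{u,-}$ has two new vertices $v_1^u,v_2^u$, a loop at each of them, and one edge in each direction between $u$ and $v_1^u$ and between $v_1^u$ and $v_2^u$.
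\item[(P)] Suppose $c$ supports a loop and no other return path, that this loop has an exit, and that the range of every exit supports two distinct return paths.
The \emph{Pulelehua move} performs a Cuntz splice at each such range $w$, and then adds two edges from $c$ to $v_2^w$ for each edge from $c$ to $w$.
\end{enumerate}
\end{definition}

\noindent
\emph{Move equivalence} is the equivalence relation generated by out-splitting, in-splitting, reduction, and removal of sources.
We need the following known results.

\begin{proposition}[{\cite[Definition of Move (Col) and Section 3]{ERRS17}}]\label{prop: moves}
Let $B=A_E-I$ and let $v\ne w$ be vertices.
The following operations preserve move equivalence.
\begin{enumerate}[(i)]
\item Collapsing a vertex that is not a sink and supports no loop, i.e.\ deleting it and replacing each path of length two through it by an edge.
\item Adding row $w$ of $B$ to row $v$, if there is an edge from $v$ to $w$ and $w$ is not a sink, or if there is a path from $v$ to $w$ and $w$ supports a loop.
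\item Adding column $v$ of $B$ to column $w$, if there is an edge from $v$ to $w$ and $v$ emits at least two edges.
\end{enumerate}
\end{proposition}

\begin{theorem}[{\cite[Section 4]{CRS}}]\label{thm: CRS}
If $E$ and $F$ are move equivalent, then $L(E)\otimes M_\infty$ and $L(F)\otimes M_\infty$ are $*$-isomorphic.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.6]{MM}}]\label{thm: MM}
Let $E,F$ be strongly connected and non-trivial.
If $(K_0(C^*(E)),[1])\cong(K_0(C^*(F)),[1])$ and $\det(I-A_E)=\det(I-A_F)$, then $L(E)$ and $L(F)$ are $*$-isomorphic.
\end{theorem}

\noindent
In both cases the cited result provides an isomorphism of groupoids (for Theorem \ref{thm: MM}, apply it to the edge matrices).
The stated conclusion follows because $L(E)$ is the Steinberg algebra of the graph groupoid \cite{CFST}.
Recall also that $K_0(C^*(E))$ is the quotient of $\Z^{E^0}$ by the rows of $A_E-I$ when $E$ has no sinks.

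\begin{theorem}[{\cite[Theorem 3.1]{ERRS21}}]\label{thm: ERRS}
We have $C^*(E)\otimes\KK\cong C^*(F)\otimes\KK$ if and only if $E$ and $F$ are related by the equivalence relation generated by move equivalence, \textup{(C)} and \textup{(P)}.
\end{theorem}

\noindent
The theorem concerns graphs with finitely many vertices.
Each move and its inverse preserves finiteness of the edge set, so a chain of moves that starts at a finite graph consists of finite graphs.

Finally, we will use Bernstein's inequality \cite[Chapter 11]{Boas}.
If $g$ is a Banach space valued entire function of exponential type at most $\tau$, and $\|g\|\le M$ on the real line, then $\|g'(0)\|\le\tau M$.

\section{H\"older algebras}

\begin{definition}
Put $L(E)_n=\newspan\{\mu\nu^*\mid |\mu|,|\nu|\le n\}$ and $\eps_n(a)=\dist(a,L(E)_n)$ for $a\in C^*(E)$.
For $\alpha>0$, the \emph{H\"older algebra} of $E$ is
\[
 H^\alpha(E)=\Bigl\{a\in C^*(E)\Bigm| \|a\|_\alpha:=\|a\|+\sup_{n\ge1}n^\alpha\eps_n(a)<\infty\Bigr\}.
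\]
\end{definition}

\noindent
Note that $L(E)_mL(E)_n\subseteq L(E)_{m+n}$.
Taking differences of best approximations, every $a\in H^\alpha(E)$ can be written as
\begin{equation}\label{eq: dyadic}
 a=\sum_{k\ge0}a_k,\qquad a_k\in L(E)_{2^k},\qquad \|a_k\|=O(2^{-k\alpha}).
\end{equation}
The next lemma is standard for approximation algebras, cf.\ \cite{AL}.

\begin{lemma}\label{lem: extend}
$H^\alpha(E)$ is a $*$-algebra.
Every $*$-isomorphism $H^\alpha(E)\to H^\alpha(F)$ extends to the $C^*$-algebras, and every $*$-isomorphism $H^\alpha(E)\otimes M_\infty\to H^\alpha(F)\otimes M_\infty$ extends to their stabilizations.
\end{lemma}
\begin{proof}
Multiplying best approximations gives $\eps_{2n}(ab)\le\|a\|\eps_n(b)+2\|b\|\eps_n(a)$.
Hence
\[
 \|ab\|_\alpha\le C(\|a\|\|b\|_\alpha+\|a\|_\alpha\|b\|).
\]
The norm $\|\cdot\|_\alpha$ is complete, so $H^\alpha(E)$ is a Banach $*$-algebra in an equivalent norm.
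By induction, $\|a^{2^k}\|_\alpha\le(2C)^k\|a\|^{2^k-1}\|a\|_\alpha$, so the spectral radius of $a$ in $H^\alpha(E)$ is at most $\|a\|$.
Applying this to $a^*a$ shows that every $*$-homomorphism from $H^\alpha(E)$ to a $C^*$-algebra is contractive for the $C^*$-norm.
The same proof works for $M_k(H^\alpha(E))$, using the distance to $M_k(L(E)_n)$.
\end{proof}

\begin{definition}
An isomorphism $\phi\colon C^*(E)\to C^*(F)$ is \emph{Lipschitz} if there is a constant $C$ such that
\[
 \eps_N(\phi(a))\le C\,\frac nN\,\|a\|\qquad\text{for all } n,N\ge1\text{ and }a\in L(E)_n.
\]
It is \emph{bi-Lipschitz} if $\phi^{-1}$ is also Lipschitz.
\end{definition}

\begin{lemma}\label{lem: holder}
\begin{enumerate}[(i)]
\item A bi-Lipschitz isomorphism maps $H^\alpha(E)$ onto $H^\alpha(F)$ for all $0<\alpha<1$.
\item A $*$-isomorphism $L(E)\to L(F)$ extends to a bi-Lipschitz isomorphism.
Composing a bi-Lipschitz isomorphism with such extensions gives a bi-Lipschitz isomorphism.
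\item If $E$ and $F$ are move equivalent, then $H^\alpha(E)\otimes M_\infty$ and $H^\alpha(F)\otimes M_\infty$ are $*$-isomorphic for all $\alpha>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a$ as in \eqref{eq: dyadic},
\[
 \eps_N(\phi(a))\le\sum_k\min\{1,C2^k/N\}\,\|a_k\|=O(N^{-\alpha})
\]
when $0<\alpha<1$.
This proves (i).

A $*$-homomorphism $\psi\colon M_k(L(E))\to M_l(L(F))$ extends to the $C^*$-algebras by the universal property.
Since $M_k(L(E))$ is finitely generated, $\psi$ maps $M_k(L(E)_n)$ into $M_l(L(F)_{Cn})$ for some $C$ and all $n\ge1$.
This gives (ii).
It also shows that the extension maps $M_k(H^\alpha(E))$ into $M_l(H^\alpha(F))$, so (iii) follows from Theorem \ref{thm: CRS}.
\end{proof}

\section{Reversing the shift}

In this section we fix a graph $E_0$ and put $A=C^*(E_0)$.
The aim is to conjugate a unilateral shift with coefficients in $A$ to the adjoint of another, up to an error that decays like $1/n$.

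To a formal sum of vertices $q=w_1+\cdots+w_m$ we associate the Hilbert $A$-module $Q=w_1A\oplus\cdots\oplus w_mA$.
Operators between such modules are matrices over $A$.
Let $X_Q=\ell^2(\N)\otimes Q$, let $S_Q$ be the unilateral shift on $X_Q$, and let $\Pi_N$ be the projection onto the positions $n\ge N$.

\begin{definition}
An adjointable operator $T=(T_{nm})\colon X_Q\to X_{Q'}$ is \emph{controlled} if there is $\kappa\in\N$ such that every $T_{nm}$ is a matrix over $L(E_0)_\kappa$, and $T_{nm}=0$ unless $\kappa^{-1}\le n/m\le\kappa$.
It is \emph{small} if in addition $\|T\Pi_N\|=O(1/N)$.
We write $T\approx T'$ for controlled operators $T,T'$ if there is a controlled unitary $W$ such that $WT-T'W$ is small.
\end{definition}

\noindent
Shifts are controlled, and controlled operators are closed under sums, products and adjoints.
If $T$ is controlled, then $T\Pi_N=\Pi_{\lceil N/\kappa\rceil}T\Pi_N$ and $\Pi_NT=\Pi_NT\Pi_{\lceil N/\kappa\rceil}$.
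It follows that small operators form a $*$-ideal among the controlled ones.
Thus $\approx$ is an equivalence relation, compatible with adjoints and direct sums.
Small operators are compact.

\begin{lemma}\label{lem: zigzag}
We have $S_Q\approx S_Q\oplus S_Q^*\oplus S_Q$.
\end{lemma}
\begin{proof}
We construct a scalar unitary $V\colon\ell^2(\N)\to\ell^2(\N)^3$ with the required properties; tensoring with the identity of $Q$ then finishes the proof.
Write $T=S\oplus S^*\oplus S$, and denote the standard bases of the three summands by $\xi^0_n$, $\eta_n$ and $\xi^1_n$.
Superscripts are read modulo $2$.
For $k\ge0$ and $0\le j<2^k$, put $\theta=\pi j/2^{k+1}$ and
\begin{align*}
 \ff_{k,j}&=\phantom{-}\cos\theta\;\xi^k_{2^k+j}+\sin\theta\;\eta_{2^{k+1}-1-j},\\
 \bg_{k,j}&=-\sin\theta\;\xi^k_{2^k+j}+\cos\theta\;\eta_{2^{k+1}-1-j},\\
 \hh_{k,j}&=\xi^{k+1}_{2^k+j}.
\end{align*}
For fixed $k$, these vectors form an orthonormal basis of the subspace $\mathcal H_k$ given by the positions $2^k\le n<2^{k+1}$.
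For $k\ge1$ the formulas also make sense at $j=2^k$, where they give
\begin{equation}\label{eq: links}
 \ff_{k,2^k}=\bg_{k-1,0},\qquad \bg_{k,2^k}=-\hh_{k+1,0},\qquad \hh_{k,2^k}=\ff_{k+1,0}.
\end{equation}

We list the basis vectors, up to sign, in consecutive stretches $k=0,1,2,\ldots$.
Stretch $k$ is $(-1)^k$ times the sequence
\[
 \ff_{k,0},\ldots,\ff_{k,2^k-1},\quad \bg_{k-1,0},\ldots,\bg_{k-1,2^{k-1}-1},\quad -\hh_{k,0},\ldots,-\hh_{k,2^k-1},
\]
with the middle part omitted for $k=0$.
Let $V$ send the $m$'th standard basis vector to the $m$'th vector of the list.
For $k\ge1$, stretch $k$ occupies the places $5\cdot2^{k-1}-2\le m\le5\cdot2^k-3$ and lies in $\mathcal H_{k-1}\oplus\mathcal H_k$.
Stretch $0$ occupies the places $1,2$ and lies in $\mathcal H_0$.
So $V_{nm}=0$ unless $n\le m\le10n$, and $V$ is controlled.

Let $k\ge1$.
By \eqref{eq: links}, $VSV^*$ maps $\ff_{k,j},\bg_{k,j},\hh_{k,j}$ to $\ff_{k,j+1},\bg_{k,j+1},\hh_{k,j+1}$ for all $0\le j<2^k$.
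On the other hand, with $\omega=\pi/2^{k+1}$,
\begin{align*}
 T(\cos\omega\,\ff_{k,j}+\sin\omega\,\bg_{k,j})&=\ff_{k,j+1},\\
 T(-\sin\omega\,\ff_{k,j}+\cos\omega\,\bg_{k,j})&=\bg_{k,j+1},
\end{align*}
and $T\hh_{k,j}=\hh_{k,j+1}$.
Hence $VSV^*=TO_k$ on $\mathcal H_k$, where $O_k$ is a unitary on $\mathcal H_k$ with $\|O_k-1\|\le\pi/2^{k+1}$.
It follows that $\|(VSV^*-T)\Pi_N\|\le\pi/N$ for all $N\ge2$.
\end{proof}

\begin{proposition}\label{prop: reverse shift}
Let $q,q'$ be formal sums of vertices with associated modules $Q,Q'$.
Suppose there is $\rho\in M(E_0)$ such that
\begin{equation}\label{eq: rho}
 \rho=\rho+q+q',\qquad \rho\le q,\qquad q+\rho\le q'.
\end{equation}
Then $S_Q\approx S_{Q'}^*$.
\end{proposition}
\begin{proof}
The relation $v=\sum_{s(e)=v}r(e)$ is implemented by the row of edges leaving $v$, which is a unitary from $\bigoplus_e r(e)A$ to $vA$.
So formal sums that agree in $M(E_0)$ have modules that are isomorphic by a unitary matrix over $L(E_0)$.
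Applying this unitary at every position shows that the corresponding shifts are equivalent under $\approx$.

Let $R$ be the module of a formal sum representing $\rho$, and write $Q\cong R\oplus P$.
By Lemma \ref{lem: zigzag},
\[
 S_Q\approx S_R\oplus S_P\approx S_R\oplus S_R^*\oplus S_R\oplus S_P\approx S_{Q\oplus R}\oplus S_R^*.
\]
Apply the same argument to the summand $Q\oplus R$ of $Q'$ and take adjoints.
This gives
\[
 S_{Q'}^*\approx S_{Q'\oplus Q\oplus R}^*\oplus S_{Q\oplus R}.
\]
Since $Q'\oplus Q\oplus R\cong R$, the two right hand sides are equivalent.
\end{proof}

\section{Reversing a loop}

\begin{definition}
Let $E$ and $F$ be graphs with the same vertices, and let $c$ be a vertex.
Suppose that deleting the edges that start at $c$ leaves the same graph $E_0$ in both cases.
Suppose further that
\begin{itemize}
\item in $E$, the vertex $c$ emits one loop $y$ and edges $x_1,\ldots,x_m$ that are not loops, with $m\ge1$, and
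\item in $F$, it emits one loop $z$ and edges $x_1',\ldots,x_{m'}'$ that are not loops, with $m'\ge1$.
\end{itemize}
We say that $F$ arises from $E$ by \emph{reversing the loop at $c$} if $q=\sum_ir(x_i)$ and $q'=\sum_ir(x_i')$ satisfy \eqref{eq: rho} for some $\rho\in M(E_0)$.
\end{definition}

\begin{theorem}\label{thm: reversal}
If $F$ arises from $E$ by reversing a loop, then there is a bi-Lipschitz isomorphism $\phi\colon C^*(E)\to C^*(F)$ that fixes the vertices and the edges of $E_0$.
\end{theorem}

\noindent
We construct $\phi$ in Section \ref{sub: iso} and prove the estimate in Section \ref{sub: estimate}.

\subsection{The isomorphism}\label{sub: iso}

Let $A=C^*(E_0)$, let $Q$ be the module of $q$, and write $X=X_Q$ and $S=S_Q$.
We let $A$ act through its canonical homomorphism to $C^*(E)$.
The row $x=(x_1,\ldots,x_m)$ satisfies $x^*x=\diag(r(x_i))$, $y^*x=0$ and $xx^*=c-yy^*$.
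Therefore
\[
 \iota(\xi)=\sum_{n\ge1}y^{n-1}x\,\xi_n\qquad(\xi\in X)
\]
converges and satisfies $\iota(\xi)^*\iota(\eta)=\langle\xi,\eta\rangle$.
For the same reason,
\[
 \pi(T)=\sum_{n,l}y^{n-1}x\,T_{nl}\,x^*(y^*)^{l-1}
\]
is a $*$-homomorphism on operators with finitely many non-zero entries, and it extends to the compact operators $\KK(X)$.

By Coburn's theorem, $S\mapsto y$ defines a $*$-homomorphism on $C^*(S)$.
It agrees with $\pi$ on $C^*(S)\cap\KK(X)=\KK(\ell^2)\otimes1$, because $\pi(1-SS^*)=c-yy^*$.
Moreover, $y\pi(T)=\pi(ST)$ and $y^*\pi(T)=\pi(S^*T)$ for $T\in\KK(X)$.
We thus obtain a $*$-homomorphism
\[
 \pi\colon\TT=C^*(S)+\KK(X)\longrightarrow cC^*(E)c
\]
with $\pi(1)=c$, $\pi(S)=y$ and $\pi(T)\iota(\xi)=\iota(T\xi)$.
Define $X',S',\TT',\iota',\pi'$ in the same way for $F$.

Proposition \ref{prop: reverse shift} provides a controlled unitary $W\colon X\to X'$ such that $WS-S'^*W$ is small.
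In particular, $W\TT W^*=\TT'$.
Let $\zeta_i\in X$ be the $i$'th generator of $Q$, placed at position $1$, so that $\iota(\zeta_i)=x_i$.
Define $\phi$ to be the identity on the generators of $E_0$, and put
\begin{equation}\label{eq: phi}
 \phi(y)=\pi'(WSW^*),\qquad \phi(x_i)=\iota'(W\zeta_i).
\end{equation}
Then $\phi(y)^*\phi(y)=c$ and $\phi(x_i)^*\phi(x_j)=\langle\zeta_i,\zeta_j\rangle=x_i^*x_j$.
Also $\phi(y)^*\phi(x_i)=\iota'(WS^*\zeta_i)=0$, and
\[
 \phi(y)\phi(y)^*+\sum_i\phi(x_i)\phi(x_i)^*=\pi'\bigl(W(SS^*+(1-SS^*))W^*\bigr)=c.
\]
So $\phi$ extends to a $*$-homomorphism $C^*(E)\to C^*(F)$.

The vectors $S^{n-1}\zeta_i$ generate $X$ as a module, so
\begin{equation}\label{eq: intertwine}
 \phi(\iota(\xi))=\iota'(W\xi),\qquad \phi(\pi(T))=\pi'(WTW^*)
\end{equation}
for all $\xi\in X$ and $T\in\TT$.
The operator $W^*S'-S^*W^*=-(WS-S'^*W)^*$ is small too.
Hence the same construction, applied to $W^*$, gives a $*$-homomorphism in the other direction.
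By \eqref{eq: intertwine}, the two maps are mutually inverse.

\subsection{The Lipschitz estimate}\label{sub: estimate}

For a matrix valued trigonometric polynomial $p=(p_{\sigma\tau})$, we write $\|p\|_\infty$ for the maximum of $\|p(\lambda)\|$ over $\lambda\in\T$.

\begin{lemma}\label{lem: bernstein}
Let $U_1,U_2$ be unitaries on Hilbert modules $Y_1,Y_2$, let $B\colon Y_1\to Y_2$ be adjointable, and let $p$ have degree at most $n$.
Then
\[
 \bigl\|\bigl(Bp_{\sigma\tau}(U_1)-p_{\sigma\tau}(U_2)B\bigr)_{\sigma,\tau}\bigr\|\le n\,\|p\|_\infty\,\|BU_1-U_2B\|.
\]
\end{lemma}
\begin{proof}
Put $U=U_1\oplus U_2$, $D=\left(\begin{smallmatrix}0&B^*\\B&0\end{smallmatrix}\right)$ and $H=D-UDU^*$.
Then $H$ is self-adjoint and $\|H\|=\|BU_1-U_2B\|$.
The function $g(t)=p(e^{itH}U)$ is entire of exponential type at most $n\|H\|$, and it is bounded by $\|p\|_\infty$ for real $t$.
The paths $e^{itH}U$ and $e^{itD}Ue^{-itD}$ have the same derivative at $0$, so $g'(0)$ is the matrix with entries $i[D,p_{\sigma\tau}(U)]$.
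Now apply Bernstein's inequality and pass to the lower left corners.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: reversal}]
By symmetry, it remains to show that $\phi$ is Lipschitz.
Let $\kappa$ be a control constant for $W$.
Below, $C$ denotes constants that depend only on $E$, $F$ and $W$.
Fix $a\in L(E)_n$.

Call a path a \emph{stem} if it does not end with the edge $y$; vertices count as stems.
A stem is a product of generators of $E_0$ and of blocks $y^{k-1}x_i$.
Since $W$ is controlled, \eqref{eq: intertwine} shows that $\phi(y^{k-1}x_i)\in L(F)_{2\kappa k}$.
Hence $\phi(\sigma)\in L(F)_{2\kappa|\sigma|}$ for every stem $\sigma$.

Let $\Sigma$ be the set of stems with range $c$ and length at most $n$.
We can write
\[
 a=a_0+\sum_{\sigma,\tau\in\Sigma}\sigma\,\pi(T_{\sigma\tau})\,\tau^*.
\]
Here $a_0$ is a combination of monomials $\mu\nu^*$ with $|\mu|,|\nu|\le n$ and $r(\mu)=r(\nu)\ne c$, so that $\phi(a_0)\in L(F)_{Cn}$.
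Each $T_{\sigma\tau}$ is a combination of the operators $S^iS^{*j}$ with $0\le i,j\le n$.
Let $p_{\sigma\tau}$ be its symbol, obtained by replacing $S^iS^{*j}$ with $\lambda^{i-j}$, and put $p=(p_{\sigma\tau})$.

We first claim that
\begin{equation}\label{eq: symbol}
 \|p-p(1)\|_\infty\le2\|a\|.
\end{equation}
Consider the Hilbert space with a basis vector $\delta_\sigma$ for every stem $\sigma$ with range $c$.
For $\lambda\in\T$, let $\omega_\lambda$ be the representation of $C^*(E)$ in which edges act by concatenation, except that $\omega_\lambda(y)\delta_c=\lambda\delta_c$.
Stems act independently of $\lambda$.
The element $y^iy^{*j}$ acts by $\lambda^{i-j}$ on $\delta_c$ and independently of $\lambda$ on the other basis vectors.
So $\omega_\lambda(a)-\omega_1(a)$ is the matrix $p(\lambda)-p(1)$, padded with zeros, which proves the claim.

Now fix an integer $l\ge5\kappa^2n$.
Let $\widehat T_{\sigma\tau}\in C^*(S')$ be obtained from $p_{\sigma\tau}$ by replacing $\lambda^k$ with $S'^{*k}$ and $\lambda^{-k}$ with $S'^k$, for $k\ge0$.
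Put
\[
 \Delta_{\sigma\tau}=(T_{\sigma\tau}-W^*\widehat T_{\sigma\tau}W)\,\Pi_l\in\TT.
\]
By \eqref{eq: intertwine},
\begin{multline*}
 \phi\pi(T_{\sigma\tau})-\phi\pi(\Delta_{\sigma\tau})\\
 =\pi'\bigl(WT_{\sigma\tau}(1-\Pi_l)W^*\bigr)+\pi'(\widehat T_{\sigma\tau})\bigl(c-\pi'(W(1-\Pi_l)W^*)\bigr).
\end{multline*}
The right hand side lies in $L(F)_{Cl}$, because $W$ is controlled.
Thus
\[
 \eps_{Cl}(\phi(a))\le\Bigl\|\sum_{\sigma,\tau}\sigma\,\pi(\Delta_{\sigma\tau})\,\tau^*\Bigr\|.
\]

By the choice of $l$, we have $\Delta_{\sigma\tau}=\Pi_{n+1}\Delta_{\sigma\tau}\Pi_{n+1}$, and $\pi(\Pi_{n+1})=y^ny^{*n}$.
The paths $\sigma y^n$ with $\sigma\in\Sigma$ have mutually orthogonal ranges.
Indeed, if $\tau y^n$ extends $\sigma y^n$, then $\tau=\sigma y^{|\tau|-|\sigma|}$, which forces $\tau=\sigma$.
Consequently,
\begin{equation}\label{eq: delta}
 \eps_{Cl}(\phi(a))\le\|(\Delta_{\sigma\tau})_{\sigma,\tau}\|.
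\end{equation}

To bound this norm, let $U$ and $U'$ be the bilateral shifts on $\ell^2(\Z)\otimes Q$ and $\ell^2(\Z)\otimes Q'$.
Let $\chi$ be multiplication by the function of the position that is $0$ up to $l/4$, is $1$ from $l/2$ on, and is linear in between.
Regard $B=W\chi$ as an operator between the two bilateral modules.
Its range avoids position $1$, since $l>4\kappa$.
Hence
\[
 BU-U'^*B=W(\chi U-U\chi)+(WS-S'^*W)\chi,
\]
and this has norm at most $C/l$.
Since $l\ge2n$ and $l/\kappa>n$, we also have
\[
 W\Delta_{\sigma\tau}=\bigl(Bp_{\sigma\tau}(U)-p_{\sigma\tau}(U'^*)B\bigr)\Pi_l.
\]
The right hand side does not change if $p$ is replaced by $p-p(1)$.
So Lemma \ref{lem: bernstein}, \eqref{eq: symbol} and \eqref{eq: delta} give $\eps_{Cl}(\phi(a))\le C'n\|a\|/l$ for a constant $C'$.

This is the Lipschitz estimate for all $N$ larger than a fixed multiple of $n$.
For the remaining $N$ it follows from $\eps_N(\phi(a))\le\|a\|$.
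\end{proof}

\section{The Cuntz splice and the Pulelehua move}

We begin with the basic example.
Let $G$ be the graph obtained from $E_{2-}$ by replacing $e_3$ with the edge $g$ from $v_2$ to $u$.
In $L(E_2)$, put $p=1-a^2a^{*2}=abb^*a^*+bb^*$ and
\[
 t_u=a^3,\qquad t_{v_1}=p,\qquad t_{v_2}=a^2b.
\]
Assign an element $w_e\in L(E_2)$ to each edge $e$ of $G$ as follows.
\[
\begin{array}{c|cccccccc}
 e & f_1 & f_2 & d_1 & e_1 & d_2 & e_2 & e_4 & g\\ \hline
 w_e & a & ba^2 & bp & abp & aba^2 & b & b & a
\end{array}
\]

\begin{lemma}\label{lem: G}
The assignments $v\mapsto t_vt_v^*$ and $e\mapsto t_{s(e)}w_et_{r(e)}^*$ define a $*$-isomorphism $L(G)\to L(E_2)$.
\end{lemma}
\begin{proof}
The $t_v$ are partial isometries with initial projections $1,p,1$, and their range projections sum to $1$.
They identify $L(E_2)$ with the corner of $M_3(L(E_2))$ given by $\diag(1,p,1)$.
Write $m_{vw}$ for the matrix units, so that $e$ is sent to $w_em_{s(e)r(e)}$.
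We have $w_e^*w_e=t_{r(e)}^*t_{r(e)}$, and the projections $w_ew_e^*$ with $s(e)=v$ are orthogonal with sum $t_v^*t_v$.
So we have a unital $*$-homomorphism, and it is injective because $L(G)$ is simple.

Identifying edges with their images, we compute successively
\begin{align*}
 p\,m_{v_1v_2}&=(e_1d_1^*+d_2f_2^*)g^*+e_2e_4^*,\\
 b\,m_{uv_2}&=f_2f_1^*g^*+d_1\,(p\,m_{v_1v_2}),\\
 m_{uv_2}&=f_1g^*+(b\,m_{uv_2})\,e_4^*.
\end{align*}
Hence the image contains $b\,m_{uu}$.
It also contains $f_1=a\,m_{uu}$, and therefore the whole corner at $u$.
As $u$ generates $L(G)$ as an ideal, the map is surjective.
\end{proof}

\begin{corollary}\label{cor: explicit}
The map \eqref{eq: phi}, followed by the map of Lemma \ref{lem: G}, is a bi-Lipschitz isomorphism $\OO_{2-}\to\OO_2$.
\end{corollary}
\begin{proof}
Take $c=v_2$, $q=v_1$ and $q'=u$.
In $M(E_0)$ we have $u=2u+v_1$ and $v_1=u+v_1+v_2$, so \eqref{eq: rho} holds with $\rho=u$.
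Now use Theorem \ref{thm: reversal} and Lemma \ref{lem: holder}.
\end{proof}

\noindent
No choices are hidden here.
The unitary $W$ is assembled, as in the proof of Proposition \ref{prop: reverse shift}, from the matrix $V$ of Lemma \ref{lem: zigzag} and the two rows of edges $(f_1,f_2,d_1)$ and $(d_2,e_1,e_2)$.

We now turn to arbitrary finite graphs.

\begin{proposition}\label{prop: C and P}
The moves \textup{(C)} and \textup{(P)} can each be written as a finite sequence of move equivalences, loop reversals, and inverses of loop reversals.
\end{proposition}
\begin{proof}
Consider a Cuntz splice at $u$, with new vertices $v_1,v_2$.
Adding the row of a vertex $w\ne u$ of $E$ to row $u$, along an edge $f$ from $u$ to $w$, shortens each return path that starts with $f$ by one edge.
This operation commutes with the splice.
By Proposition \ref{prop: moves}, we may therefore assume that $u$ supports two loops.

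Write the rows of $B=A-I$ as formal sums of vertices, and let $q'$ be row $u$ for the graph $E$.
Then $q'$ has non-negative coefficients and contains $u$.
The graph $E_{u,-}$ has the rows
\[
 B_u=q'+v_1,\qquad B_{v_1}=u+v_2,\qquad B_{v_2}=v_1.
\]
Let $G'$ be the graph in which the last row is changed to $q'$.
After deleting the edges that start at $v_2$, we have the relations $u=u+q'+v_1$ and $v_1=v_1+u+v_2$.
So \eqref{eq: rho} holds with $q=v_1$ and $\rho=u$, and $G'$ arises from $E_{u,-}$ by reversing the loop at $v_2$.

The following table leads from $E$ to $G'$ by the operations of Proposition \ref{prop: moves}.
To ``insert'' a vertex means to undo its collapse.
All other rows remain unchanged.
\[
\begin{array}{l|ccc}
 & B_u & B_{v_1} & B_{v_2}\\ \hline
 \text{the graph }E & q' & & \\
 \text{insert }v_2 & v_2 & & q'-v_2\\
 \text{add row }u\text{ to row }v_2 & v_2 & & q'\\
 \text{add column }v_2\text{ to column }u & u+v_2 & & q'\\
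 \text{insert }v_1 & v_1 & u+v_2-v_1 & q'\\
 \text{add row }u\text{ to row }v_1 & v_1 & u+v_2 & q'\\
 \text{add row }v_2\text{ to row }u & q'+v_1 & u+v_2 & q'
\end{array}
\]
This settles (C).

For (P), first perform the Cuntz splices.
Let $w_1,\ldots,w_m$ be the ranges of the exits at $c$, listed with multiplicity.
The remaining step replaces $q=\sum_iw_i$ by $q'=\sum_i(w_i+2v_2^{w_i})$.
For $w=w_i$ we have
\[
 v_1^w=v_1^w+w+v_2^w,\qquad v_1^w\le w,\qquad v_1^w\le v_2^w
\]
in $M(E_0)$.
Hence \eqref{eq: rho} holds with $\rho=\sum_iv_1^{w_i}$, and this step reverses the loop at $c$.
\end{proof}

\section{Exponents larger than one}\label{sec: rigid}

The aim of this section is to show that the rate $1/n$ cannot be improved to $n^{-\alpha}$ with $\alpha>1$, by any choice of isomorphism.

Let $\gamma$ denote the gauge action, extended to $C^*(E)\otimes\KK$ as $\gamma\otimes\mathrm{id}$.
We call an element $a$ of class $C^1$ if $t\mapsto\gamma_{e^{it}}(a)$ is norm differentiable, and we write $i\delta(a)$ for the derivative at $0$.
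Bernstein's inequality gives $\|\delta(a)\|\le n\|a\|$ for $a\in L(E)_n$.
By \eqref{eq: dyadic}, all elements of $H^\alpha(E)\otimes M_\infty$ are of class $C^1$ when $\alpha>1$.

Let $\Gamma$ and $\Gamma'$ be the graphs on the vertices $c,w,o$ with
\[
 A_\Gamma=\begin{pmatrix}1&1&0\\0&2&1\\0&0&0\end{pmatrix},\qquad
 A_{\Gamma'}=\begin{pmatrix}1&1&2\\0&2&1\\0&0&0\end{pmatrix},
\]
and let $y$ and $z$ be their loops at $c$.
The relation $w=2w+o$ shows that \eqref{eq: rho} holds for $q=w$, $q'=w+2o$ and $\rho=w$.
So $C^*(\Gamma)$ and $C^*(\Gamma')$ are bi-Lipschitz isomorphic.

\begin{theorem}\label{thm: rigid}
There is no isomorphism $\Phi\colon C^*(\Gamma)\otimes\KK\to C^*(\Gamma')\otimes\KK$ for which both $\Phi(y\otimes e_{11})$ and $\Phi^{-1}(z\otimes e_{11})$ are of class $C^1$.
\end{theorem}
\begin{proof}
Suppose that $\Phi$ exists.
In each of the two stabilized algebras, let $J$ be the ideal generated by $o$, and let $I$ be the ideal generated by $w$ and $o$.
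By the Cuntz--Krieger uniqueness theorem and the ideal theory of \cite{BPRS}, $J\cong\KK$ is the smallest non-zero ideal, $I/J$ is the smallest non-zero ideal of the quotient by $J$, and the quotient by $I$ is $C(\T,\KK)$.
Hence $\Phi$ preserves $J$ and $I$.

The ideal $I$ is Morita equivalent to the $C^*$-algebra of the subgraph on $w,o$.
So $K_0(I)=\Z[o]$, with $[w]=-[o]$.
The class $[o]$ is preserved by $\Phi$, as it is the class of a minimal projection in $J$.
The index map sends the class of the coordinate function on $\T$ to $-[w]=[o]$ for $\Gamma$, and to $-[w]-2[o]=-[o]$ for $\Gamma'$.
Therefore $\Phi$ acts by $-1$ on $K_1(C(\T,\KK))$.

Put $Y=\Phi(y\otimes e_{11})$ and $P=Y^*Y$.
Then $Y=PYP$, and both elements are of class $C^1$.
Denote images in $C(\T,\KK)$ by a dot, and note that $\gamma$ acts there by rotation.
The values of $\dot P$ are rank one projections, and $\dot Y=h\dot P$, where $h$ is the homeomorphism of $\T$ induced by $\Phi$.
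By the previous paragraph, $h$ has degree $-1$.
It is continuously differentiable because $\dot Y$ and $\dot P$ are, and so is $h^{-1}$, by the hypothesis on $\Phi^{-1}$.
Thus $h(e^{it})=e^{i\psi(t)}$, with $\psi'\le-\eta$ for some $\eta>0$.

Let $D=Y^*\delta(Y)P$.
Since $P\delta(P)P=0$, we get $\dot D=\psi'\dot P$.
So there is a self-adjoint $K\in I$ such that
\begin{equation}\label{eq: mourre}
 \tfrac12(D+D^*)\le-\eta P+K.
\end{equation}
If $\nu$ is a path in $\Gamma$ with range $w$ or $o$, then $\nu^*y^n=0$ for $n\ge|\nu|$.
The ideal of $C^*(\Gamma)$ generated by $w$ and $o$ is the closed span of the monomials $\mu\nu^*$ with such $\nu$.
It follows that $\|KY^n\|\to0$.

Represent $C^*(\Gamma')\otimes\KK$ on $\ell^2(\Omega)\otimes\ell^2(\N)$, where $\Omega$ is the set of paths that end at $o$ and edges act by concatenation.
This representation is faithful, since it does not vanish on $J$.
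Let $N\ge0$ be multiplication by the length of the path.
Then $e^{itN}$ implements $\gamma_{e^{it}}$.
So an element $a$ of class $C^1$ preserves the domain of $N$, and $Na-aN=\delta(a)$ on that domain.

Choose a unit vector $\xi=P\xi$ in the domain of $N$, and put $\xi_n=Y^n\xi$.
These are unit vectors in the domain of $N$, and they are fixed by $P$.
By \eqref{eq: mourre},
\[
 \langle N\xi_{n+1},\xi_{n+1}\rangle-\langle N\xi_n,\xi_n\rangle=\langle D\xi_n,\xi_n\rangle\le-\eta+\|KY^n\|.
\]
Hence $\langle N\xi_n,\xi_n\rangle\to-\infty$, which contradicts $N\ge0$.
\end{proof}

\section{Conclusions}

\begin{theorem}\label{thm: threshold}
\begin{enumerate}[(i)]
\item Let $0<\alpha<1$ and let $E,F$ be finite graphs.
Then $C^*(E)\otimes\KK\cong C^*(F)\otimes\KK$ if and only if $H^\alpha(E)\otimes M_\infty$ and $H^\alpha(F)\otimes M_\infty$ are $*$-isomorphic.
\item For the graphs $\Gamma,\Gamma'$ we have $H^\alpha(\Gamma)\cong H^\alpha(\Gamma')$ for all $0<\alpha<1$.
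For no $\alpha>1$ are $H^\alpha(\Gamma)\otimes M_\infty$ and $H^\alpha(\Gamma')\otimes M_\infty$ $*$-isomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
If the $C^*$-algebras are stably isomorphic, then Theorem \ref{thm: ERRS} and Proposition \ref{prop: C and P} connect $E$ to $F$ by move equivalences, loop reversals and their inverses.
Each step preserves $H^\alpha\otimes M_\infty$, by Lemma \ref{lem: holder} and Theorem \ref{thm: reversal}.
The converse in (i) is Lemma \ref{lem: extend}.

The first claim of (ii) follows from Theorem \ref{thm: reversal} and Lemma \ref{lem: holder}.
For $\alpha>1$, a $*$-isomorphism would extend, by Lemma \ref{lem: extend}, to an isomorphism of the kind excluded by Theorem \ref{thm: rigid}.
\end{proof}

In the simple case we can also keep track of the unit.

\begin{theorem}\label{thm: simple}
Let $E,F$ be finite, strongly connected and non-trivial, and let $0<\alpha<1$.
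The following are equivalent.
\begin{enumerate}[(i)]
\item $(K_0(C^*(E)),[1])\cong(K_0(C^*(F)),[1])$.
\item There is a bi-Lipschitz isomorphism $C^*(E)\to C^*(F)$.
\item $H^\alpha(E)$ and $H^\alpha(F)$ are $*$-isomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas \ref{lem: holder} and \ref{lem: extend} give (ii)$\Rightarrow$(iii)$\Rightarrow$(i).
Assume (i).
The group $K_0$ determines $|\det(I-A)|$.
So by Theorem \ref{thm: MM} and Lemma \ref{lem: holder}, we may assume that $\det(I-A_E)=-\det(I-A_F)$.

Choose a vertex $u$ of $F$, and subdivide an edge with range $u$ to get a graph $F_1$.
This keeps $K_0$ and the determinant, and it adds $[u]$ to the class of the unit.
Let $F_2$ be the Cuntz splice of $F_1$ at $u$, with new vertices $v_1,v_2$.
The splice changes the sign of the determinant and keeps $K_0$, with $[v_1]=0$ and $[v_2]=-[u]$.
So $F_2$ has the same pointed $K_0$-group and determinant as $E$.

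Put
\[
 q=v_1,\qquad \rho=\sum_{w\in F_1^0}w,\qquad q'=\sum_{w\in F_1^0}\bigl(|r_{F_1}^{-1}(w)|-1\bigr)w.
\]
Then $q'\ne0$, because $F_1$ is non-trivial.
Let $F_3$ be obtained from $F_2$ by replacing the edge from $v_2$ to $v_1$ with edges whose ranges sum to $q'$.
It is again strongly connected and non-trivial.

Delete the edges that start at $v_2$, and work in the graph monoid of what is left.
Summing the relations at the vertices of $F_1$ gives $\rho=\rho+q+q'$.
Any two vertices other than $v_2$ dominate each other, and $2v_1\le v_1+u\le v_1$.
So each of these vertices dominates every sum of them.
Thus \eqref{eq: rho} holds, and $C^*(F_2)$ is bi-Lipschitz isomorphic to $C^*(F_3)$ by Theorem \ref{thm: reversal}.

In $A_{F_2}-I$, row $v_2$ is $v_1$, and the rows indexed by $F_1^0$ sum to $q'+v_1$.
Replacing row $v_2$ by $q'$ therefore keeps the row lattice and changes the sign of the determinant.
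Hence $F_3$ has the same pointed $K_0$-group and determinant as $F$.
Theorem \ref{thm: MM} gives $L(E)\cong L(F_2)$ and $L(F_3)\cong L(F)$ as $*$-algebras, and (ii) follows from Lemma \ref{lem: holder}.
\end{proof}

\begin{remark}
All coefficients in our formulas are real, and the isomorphisms of Theorem \ref{thm: CRS} come from groupoids.
So the isomorphisms constructed for Theorem \ref{thm: threshold}(i) preserve the real graph $C^*$-algebras, i.e.\ the closed real spans of the monomials.
Thus two finite graphs have stably isomorphic real $C^*$-algebras whenever they have stably isomorphic complex ones.
\end{remark}

We close with what our methods leave undecided.

\begin{remark}\label{rmk: open}
Theorem \ref{thm: threshold} says nothing about $\alpha=1$, although our isomorphisms do map the generators into $H^1$.
Moreover, the proof of Theorem \ref{thm: rigid} uses the ideal structure to force every isomorphism to reverse a loop, and no such argument is available for simple algebras.
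We do not know whether $H^\alpha(E_2)$ and $H^\alpha(E_{2-})$ are $*$-isomorphic for any $\alpha\ge1$.
By the proof of Lemma \ref{lem: holder}, a negative answer for a single $\alpha$ would imply that $L_\C(E_2)$ and $L_\C(E_{2-})$ are not $*$-isomorphic.
Corollary \ref{cor: explicit} shows that no exponent below one can serve this purpose.
\end{remark}

\end{document}
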